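# Approximate Technology Diffusion in General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the technology diffusion problem of Goldberg and Liu [SODA, 2013], a vertex of an $n$-vertex graph activates once it would belong to a sufficiently large connected set of active vertices. One seeks a smallest seed set that activates the whole graph. The best known approximation ratio is $O(\min\{r,k\}\log n)$, where $r$ is the diameter and $k$ is the number of distinct thresholds. Whether the dependence on $r$ and $k$ can be removed has been open, with a positive answer known for spiders.

We remove it for all graphs. We give a deterministic polynomial-time $O(\log^2 n)$-approximation and a deterministic quasi-polynomial-time $O(\log n)$-approximation. The latter ratio is optimal up to a constant factor unless NP has quasi-polynomial-time algorithms.

## 1 Introduction

An instance of *technology diffusion* (TD) consists of a connected graph $G=(V,E)$ on $n$ vertices and thresholds $\theta:V\to\{2,\dots,n\}$. At the start, only the vertices of a chosen *seed set* are active. An inactive vertex $v$ activates when its component in the subgraph induced by $v$ and the active vertices has at least $\theta(v)$ vertices. The task is to find a smallest seed set from which every vertex eventually activates. We write $\mathrm{opt}$ for its size, $r$ for the diameter of $G$, and $k$ for the number of distinct thresholds.

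Goldberg and Liu [GL13] introduced TD to model the adoption of Internet protocols. They gave an $O(rk\log n)$-approximation and proved $\Omega(\log n)$-hardness. Könemann, Sadeghian and Sanità [KSS13] improved the ratio to $O(\min\{r,k\}\log n)$, which can still be polynomial in $n$. Esfandiari, Hajiaghayi, Könemann, Mahini, Malec and Sanità [EH+15] singled out the question of whether the dependence on $r$ and $k$ is needed, and obtained an $O(\log k)$-approximation on spiders.

Our first result determines, up to a constant factor, how well TD can be approximated in quasi-polynomial time.

**Theorem 1.1.** *For every fixed $\varepsilon>0$, TD has a deterministic $O(\log n)$-approximation algorithm that runs in time $n^{O(\log^{1+\varepsilon}n)}$.*

The hardness result of [GL13] also applies to quasi-polynomial-time algorithms (see Appendix A), so this ratio is tight. Our second result answers the question above in polynomial time.

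**Theorem 1.2.** *TD has a deterministic polynomial-time approximation algorithm with ratio*
$$O\big(\min\{\log^2 n,\ \log n+\min\{r,k\}\log\log n\}\big).$$

In particular, the optimal ratio $O(\log n)$ is attained in polynomial time whenever $\min\{r,k\}=O(\log n/\log\log n)$. We leave open whether it is attainable in polynomial time on all instances.

Both theorems follow from one reduction. Up to a factor of two, TD asks us to meet $n$ connectivity quotas at once. Suppose that we can find, within a factor $\alpha$, the most cost-effective way to make progress on these quotas. Greedy covering then gives ratio $O(\alpha\log n)$. We show how to obtain $O(\log n+\alpha\log\log n)$ instead.

The saving comes from separating two kinds of vertices. Those that can be reached with two more seeds give rise to a set cover problem. They cost a factor $\log n$ but no factor $\alpha$. For all other vertices, we show that their contribution to the quotas can be rounded so that it changes rarely over time. Consequently $O(\log\log n)$ rounds of covering, followed by a cheap repair, are enough. This is Lemma 4.5, the central step of the paper.

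We use several established ideas.

- Knapsack-cover inequalities with relaxed separation are due to Carr et al. [CF+00] and are also the basis of [EH+15]. Covering the fractionally heavy elements first follows work on partition covering [BG+14, IV18].
- Lemma 4.2 adapts the analysis of greedy online and priority Steiner trees [IW91, CNS04]. See [DKS21] for the node-weighted priority problem.
- We use the relaxation method for linear inequalities [Ag54] and weight doubling [Cl95]. The sample-and-repair pattern of Lemma 4.5 is familiar from constructions of small $\varepsilon$-nets [AES10].
- Lemma 5.2 adapts the greedy profit labelling of Khuller, Purohit and Sarpatwar [KPS14].

The two algorithms that we use as black boxes are stated in Section 2.

### 1.1 Technology diffusion and deadline scheduling

The result of [EH+15] on spiders comes from an equivalence with unit-job deadline scheduling under chain precedences. The same correspondence works for in-forests. Add a root that succeeds all jobs, let $n$ count the jobs and the root, and read a schedule backwards. A job with deadline $d_j\ge1$ is late exactly when its position is less than $\theta(j):=\max\{1,n+1-d_j\}$. This is the rooted problem of Section 2, which our algorithms solve directly. Hence the ratios $O(\log n)$ in quasi-polynomial time and $O(\log^2n)$ in polynomial time also hold for $1|\text{intree},p_j=1|\sum U_j$.

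## 2 Notation

Logarithms are to base 2, and we assume $n\ge16$. Fix a root $\rho\in V$. For a *level* $t\in[n]$ let
$$V_t:=\{\rho\}\cup\{v:\theta(v)\le t\}.$$
For $S\subseteq V$, let $R_t(S)$ be the vertex set of the component of $\rho$ in $G[V_t\cup S]$. It grows with both $t$ and $S$, and $R_n(S)=V$. For $c\in V$, let $K_t(c)$ be the vertex set of the component of $c$ in $G[V_t\cup\{c\}]$. By taking the first vertex outside $V_t$ on a path to the root, we see that
$$R_t(S)\setminus R_t(\emptyset)\subseteq\bigcup_{c\in S}K_t(c).\tag{1}$$

Call $S$ *valid* if $|R_t(S)|\ge t$ for all $t\in[n]$.

**Observation 2.1.** *If $S$ is valid, then $S\cup\{\rho\}$ activates $G$. For some root there is a valid set of size at most $2\,\mathrm{opt}$.*

*Proof.* Suppose that a connected set of $t-1$ active vertices contains $\rho$ and lies in $R_{t-1}(S)$. Since $R_t(S)$ is connected and larger, the set has a neighbor in $R_t(S)$. This neighbor is a seed or has threshold at most $t$, so it can be added. The first claim follows by induction.

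By [GL13, Lemma 2.1], there is an ordering $v_1,\dots,v_n$ with connected prefixes in which at most $2\,\mathrm{opt}$ vertices $v_i$ have $i<\theta(v_i)$. These vertices form a valid set for $\rho=v_1$. ∎

We try all roots and all budgets $B\in[n-1]$, and return the smallest valid set found together with its root. For the analysis, fix $\rho$, $B$ and a valid set $S^*$ with $|S^*|\le B$.

**Near and far vertices.** Relative to a set $A$ of seeds already chosen, the *deficit* of level $t$ is $\Delta_t:=t-|R_t(A)|$. A vertex $v\notin R_t(A)$ is *near* at level $t$ if $v\in R_t(A\cup Q)$ for some $Q$ with $|Q|\le2$, and *far* otherwise. Let $F_t$ be the set of far vertices, so that $F_1\supseteq\dots\supseteq F_n$. Let $N_t(c)$ be the set of near vertices in $K_t(c)$.

**The augmentation problem.** We are given sets $A,T\subseteq V$, integer weights $0\le w_t\le4n^2$ supported on levels with $\Delta_t>0$, and the budget $B$. Put $U_t:=F_t\setminus R_t(A\cup T)$, and define the *gain* of a set $S$ as
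$$g(S):=\sum_{t:\,w_t>0}w_t\min\left\{1,\frac{|R_t(A\cup T\cup S)\cap U_t|}{\Delta_t}\right\}.$$
For $\alpha\ge1$, an *$\alpha$-oracle* returns a nonempty set $S$ such that
$$\frac{g(S)}{|S|}\ge\frac{g(S')}{\alpha B}\qquad\text{for all }S'\text{ with }|S'|\le B.$$

Our oracles use the following two results.

**Theorem 2.2** (Ghuge and Nagarajan [GN20, Theorem 1.1]). *Consider a rooted digraph on $m$ nodes with positive integer arc costs, a polynomially bounded budget, and a polynomially bounded monotone submodular function $f\ge0$ on node sets. For fixed $\varepsilon>0$, one can deterministically find, in time $m^{O(\log^{1+\varepsilon}m)}$, a rooted out-arborescence within the budget whose $f$-value is within a factor $O(\log m/\log\log m)$ of the maximum.*

**Theorem 2.3** ([Ga05, JMP00]). *Given an undirected graph with edge costs, nonnegative integer vertex profits and a quota, a cheapest tree whose profit meets the quota can be 2-approximated in deterministic polynomial time.*

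### 2.1 Pieces of a solution

Fix $A,S\subseteq V$ and write $W_t:=R_t(A\cup S)$. These sets are nested and connected. By extending spanning trees one level at a time, we obtain a spanning tree of $G$, rooted at $\rho$, in which every $W_t$ induces a subtree.

A *piece* $P$ is a subtree of this tree with at least one edge; we also write $P$ for its vertex set. Its *top* is its vertex closest to $\rho$, and $P^\circ$ is the set of its other vertices. The *load* of $P$ is $|P^\circ\cap S|$.

**Observation 2.4.** *If $P\cap W_t$ is nonempty, then it is connected and contains the top of $P$. If it meets $R_t(A\cup Q)$ for some set $Q$, then*
$$P\cap W_t\subseteq R_t\big(A\cup Q\cup(P\cap S)\big).$$

*Proof.* Two subtrees intersect in a subtree, and $W_t$ is closed under taking ancestors. Moreover, $P\cap W_t\subseteq V_t\cup A\cup(P\cap S)$. ∎

The edges of a piece of load $\ell\ge2$ can be partitioned into two pieces with loads in $[\ell/3,2\ell/3]$. To see this, count each edge whose lower endpoint is in $S$, and let $a=\lceil\ell/3\rceil$. Take a lowest vertex with at least $a$ counted edges below it. Each branch below this vertex has load at most $a$. If some branch has load exactly $a$, split it off. Otherwise, collect branches until their load first reaches $a$, at which point it is at most $2a-2$, and split these off.

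Starting from the whole tree and splitting until all loads are at most 1 gives the *hierarchy of $S$ over $A$*. It is binary and has depth $O(\log n)$. For each internal piece $P$ with children $P_1,P_2$, the sets $P_1^\circ$ and $P_2^\circ$ partition $P^\circ$.

## 3 A fractional formulation

We use a variable $x_v$ for each vertex and a variable $z_{v,t}$ for each vertex and level. The set $S^*$ defines a 0/1 point $p^*=(x^*,z^*)$, where $x^*_v=1$ iff $v\in S^*$, and $z^*_{v,t}=1$ iff $v\in R_t(S^*)$. We write $x(Q)$ for $\sum_{v\in Q}x_v$. The point $p^*$ satisfies three families of inequalities.

**(C1) Few seeds.**
$$x^*(V)\le B.\tag{C1}$$

**(C2) Reaching a vertex requires a seed in every layer.** Let $d_t(v,u)$ be the least number of vertices outside $V_t$ on a $v$–$u$ path, endpoints included. Define
$$L_i(v,t):=\{u\notin V_t:d_t(v,u)=i\}.$$
Along a path from $v$, the value $d_t(v,\cdot)$ can increase only on entering a vertex outside $V_t$, and then by at most one. Its initial value is 0 if $v\in V_t$, and 1 otherwise. So every $v$–$\rho$ path meets $L_i(v,t)$ for $1\le i\le d_t(v,\rho)$. For these $i$,
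$$x^*(L_i(v,t))\ge z^*_{v,t}.\tag{C2}$$

**(C3) Covering the deficit.** Fix $A$ and a level with $\Delta_t>0$. Let $Y$ be a set of near vertices, and let $X\subseteq F_t$. Then
$$\sum_{v\in Y\cup X}\frac{z^*_{v,t}}{\Delta_t}+\sum_{c\in V}x^*_c\min\left\{1,\frac{|N_t(c)\setminus Y|}{\Delta_t}\right\}+\min\left\{1,\frac{|R_t(S^*)\cap(F_t\setminus X)|}{\Delta_t}\right\}\ge1.\tag{C3}$$
Indeed, $R_t(S^*)\setminus R_t(A)$ has at least $\Delta_t$ vertices. By (1), each of them lies in $Y\cup X$, in $N_t(c)\setminus Y$ for some $c\in S^*$, or in $F_t\setminus X$. This proves the inequality without the caps, and capping nonnegative terms at 1 preserves it.

We do not solve this system. Instead, we keep a point $p=(x,z)\in[0,1]^m$, where $m=n+n^2$, and try to round it. Let $\gamma:=1/80$. A *cut* for $p$ is a vector $a\in[-1,1]^m$ with $a\cdot(p^*-p)\ge\gamma$.

**Lemma 3.1.** *Start at $p=0$. Whenever a cut $a$ is found, replace $p$ by the projection of $p+\gamma a/m$ onto $[0,1]^m$. At most $m^2/\gamma^2$ cuts are found.*

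*Proof.* We have
$$\|p+\gamma a/m-p^*\|^2\le\|p-p^*\|^2-2\gamma^2/m+\gamma^2/m.$$
Projection does not increase the distance to $p^*$. The squared distance is initially at most $m$. ∎

## 4 Rounding the relaxation

This section proves the following reduction.

**Theorem 4.1.** *Given an $\alpha$-oracle, one can find a valid set of size $O(B\log n+\alpha B\log\log n)$ in deterministic polynomial time, using polynomially many oracle calls.*

We describe a procedure that, given $p=(x,z)$, returns either such a set or a cut. The procedure has four stages and does not need to know $p^*$.

### 4.1 Connecting heavy vertices

Call a pair $(v,t)$ *heavy* if $z_{v,t}\ge1/40$. If $x(V)>2B$, then (C1) gives a cut. If a heavy pair has $x(L_i(v,t))<1/80$ for some $1\le i\le d_t(v,\rho)$, then (C2) gives a cut. From now on, assume that neither happens.

**Lemma 4.2.** *We can find a set $A$ of size $O(B\log n)$ such that $v\in R_t(A)$ for every heavy pair $(v,t)$.*

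*Proof.* Consider the sets $L_1(v,t)$ of the heavy pairs with $d_t(v,\rho)\ge1$. Each has $x$-value at least $1/80$, so in any subcollection some vertex hits a $1/(160B)$ fraction of the sets. There are at most $n^2$ sets. The greedy algorithm therefore finds a hitting set $A_0$ of size $O(B\log n)$.

Start with $A=A_0$ and process the heavy pairs in nondecreasing order of $t$. Whenever $v\notin R_t(A)$, take a *step*: by a shortest-path computation, add to $A$ the fewest vertices that put $v$ into $R_t(A)$. The number of added vertices is the *cost* of the step. It is at most $d_t(v,y)$ for every $y$ that was in $R_t(A)$ before the step.

There are at most $|A_0|$ steps. To see this, choose $c\in A_0\cap L_1(v,t)$. The vertices $c$ and $v$ are in the same component of $G[V_t\cup A]$. Thus $c$ is outside the root component before this step and inside it at all later steps. In particular, the steps of cost at most 2 have total cost $O(B\log n)$.

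Now let $\ell\ge1$ be a power of two, and consider the steps with cost in $(2\ell,4\ell]$. Associate with such a step $(v,t)$ the ball $\bigcup_{i=1}^{\ell}L_i(v,t)$. Since $d_t(v,\rho)>\ell$, the ball has $x$-value at least $\ell/80$.

These balls are disjoint. If the ball of $(v,t)$ met that of an earlier step $(v',t')$, then $t'\le t$ would give $d_t(v,v')\le2\ell$. As $v'$ was already in $R_t(A)$, the step $(v,t)$ would cost at most $2\ell$.

Hence there are at most $160B/\ell$ such steps, and their total cost is $O(B)$. Summing over the $O(\log n)$ values of $\ell$ proves the lemma. ∎

For the rest of this section, deficits and near and far vertices refer to this set $A$. By construction,
$$z_{v,t}<1/40\qquad\text{for all }v\notin R_t(A).\tag{2}$$
We say that a set $S$ *settles* level $t$ if $|R_t(A\cup S)|\ge t$.

### 4.2 Using near vertices

Given sets $Y_t$ of near vertices for the levels with $\Delta_t>0$, write
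$$\lambda_t(c):=\min\{1,|N_t(c)\setminus Y_t|/\Delta_t\}.$$

**Lemma 4.3.** *We can find a set $A'$ of size $O(B\log n)$, a set $I$ of levels with positive deficit, and sets $Y_t$ of near vertices, such that $A'$ settles every level outside $I$, and*
$$|Y_t|<\Delta_t\quad\text{and}\quad\sum_cx_c\lambda_t(c)<\frac18\qquad\text{for all }t\in I.\tag{3}$$

*Proof.* For every vertex $c$ there is a set $E_c$ of at most three seeds with $N_t(c)\subseteq R_t(A\cup E_c)$ for all $t$. Take the first level $s$ with $N_s(c)\ne\emptyset$, if there is one. Choose at most two seeds that reach a vertex of $N_s(c)$ at level $s$, and add $c$. Then $K_t(c)\subseteq R_t(A\cup E_c)$ for all $t\ge s$.

Start with $A'$ and all $Y_t$ empty. Call a level *live* if $|Y_t|<\Delta_t$ and $\sum_cx_c\lambda_t(c)\ge1/8$. While a live level exists, choose $c$ maximizing $\sum_{t\text{ live}}\lambda_t(c)$, add $E_c$ to $A'$, and add $N_t(c)$ to each $Y_t$. A level that is not live never becomes live again.

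Suppose that there are $q$ live levels. The potential
$$\Psi:=\sum_{t\text{ live}}\big(2-|Y_t|/\Delta_t\big)$$
lies in $[q,2q]$. Choosing $c$ lowers the term of a live level $t$ by at least $\lambda_t(c)$, even if the term disappears. Averaging with weights $x_c$ shows that the best choice lowers $\Psi$ by at least $q/(16B)\ge\Psi/(32B)$. The process therefore stops after $O(B\log n)$ iterations.

Let $I$ consist of the levels with $|Y_t|<\Delta_t$. They are not live, which gives (3). All other levels are settled because $Y_t\subseteq R_t(A\cup A')\setminus R_t(A)$. ∎

If $I$ is empty, we are done. Otherwise, we fix the sets $Y_t$ and the values $\lambda_t(c)$ and continue.

### 4.3 Using far vertices

Call a set $T$ *good* for a level $t\in I$ if $|R_t(A\cup T)\cap F_t|\ge4\Delta_t$. Let $M:=4\lceil\log n\rceil$.

**Lemma 4.4.** *We can find either a cut or sets $T_1,\dots,T_M$, each of size at most $80\alpha B$, such that for every $t\in I$ at least $M/2$ of them are good for $t$.*

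*Proof.* First fix integer weights $1\le w_t\le4n^2$ on $I$, with total $\omega$. We find a cut or one set $T$ that is good for levels of total weight at least $7\omega/8$.

Start with $T=\emptyset$, and write $X_t:=R_t(A\cup T)\cap F_t$. Call $t\in I$ *open* if $|X_t|<4\Delta_t$, and let $\omega'$ be the weight of the open levels. While $\omega'>\omega/8$, call the oracle with weights $w_t$ on the open levels and 0 elsewhere. Note that $U_t=F_t\setminus X_t$. Let $S$ be the answer.

*Case 1: $g(S)/|S|\ge\omega'/(2\alpha B)$.* Add $S$ to $T$. The quantity
$$\sum_{t\in I}w_t\min\{5,|X_t|/\Delta_t\}$$
grows by at least $g(S)\ge|S|\,\omega/(16\alpha B)$. It never exceeds $5\omega$, so $|T|\le80\alpha B$ throughout. Since $g(S)>0$, the set $T$ grows strictly.

*Case 2: $g(S)/|S|<\omega'/(2\alpha B)$.* The oracle guarantee gives $g(S^*)<\omega'/2$. Consider the linear function
$$\phi(x,z):=\frac1{\omega'}\sum_{t\text{ open}}w_t\left(\sum_{v\in Y_t\cup X_t}\frac{z_{v,t}}{\Delta_t}+\sum_cx_c\lambda_t(c)\right).$$
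Its coefficients lie in $[0,1]$. Averaging (C3) over the open levels gives
$$\phi(p^*)\ge1-g(S^*)/\omega'>1/2.$$
For an open level, $Y_t\cup X_t$ has fewer than $5\Delta_t$ vertices, all outside $R_t(A)$. By (2) and (3), $\phi(p)<1/8+1/8$. So the coefficient vector of $\phi$ is a cut, and we return it.

Now run this procedure $M$ times, starting with unit weights. After each run, double the weights of the levels left open. The total weight never exceeds $n(9/8)^M\le2^{M/2}\le4n^2$. Hence no level is left open more than $M/2$ times. ∎

### 4.4 Combining the sets

The union of all $T_i$ settles $I$, but it may have size $\Theta(\alpha B\log n)$. We show that a much smaller set is enough.

**Lemma 4.5.** *Let $T_1,\dots,T_M$ have size at most $C$. Suppose that for every $t\in I$ at least $M/2$ of them are good for $t$. Then we can find, in polynomial time, a set of size $O(C\log\log n)$ that settles all of $I$.*

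*Proof.* **Profiles.** For each $i$, build the hierarchy of $T_i$ over $A$. A piece is *anchored* at level $t$ if it meets $R_t(A)$. The whole tree is always anchored. A piece is *exposed* at $t$ if it is not anchored but its parent is. Since $R_t(A)$ grows with $t$, the levels at which a given piece is exposed form an interval.

For a non-root piece $P$ of hierarchy $i$, define its *profile* $a_P$ as follows. If $P$ is exposed at $t$, then $a_P(t)$ is $|P^\circ\cap R_t(A\cup T_i)|$ rounded down to a power of two, with zero left unchanged. Otherwise $a_P(t)=0$. The profile is nondecreasing on the interval of exposure, so it changes value only $O(\log n)$ times.

Let $E_P$ be the set of vertices of $T_i$ in the parent of $P$. The parent has load at least 2, so $|E_P|$ is at most twice that load. Summing over the $O(\log n)$ depths of hierarchy $i$ gives
$$\sum_P|E_P|=O(C\log n).\tag{4}$$

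We need two facts about hierarchy $i$ and a level $t\in I$.

*(a) If a collection $\mathcal C$ of its pieces has $\sum_{P\in\mathcal C}a_P(t)\ge\Delta_t$, then $\bigcup_{P\in\mathcal C}E_P$ settles $t$.* No exposed piece is an ancestor of another, so the sets $P^\circ$ of exposed pieces are disjoint. They also avoid $R_t(A)$. Observation 2.4, applied to the anchored parent of an exposed piece $P$, gives $P^\circ\cap R_t(A\cup T_i)\subseteq R_t(A\cup E_P)$.

*(b) If $T_i$ is good for $t$, then $\sum_Pa_P(t)\ge2\Delta_t$.* Let $v\in R_t(A\cup T_i)$ be far, and let $P_0$ be the leaf piece with $v\in P_0^\circ$. Since $|P_0\cap T_i|\le2$, Observation 2.4 would make $v$ near if $P_0$ were anchored. So $P_0$ is not anchored, and $v\in P^\circ$ for an exposed piece $P$. There are at least $4\Delta_t$ such vertices $v$, and rounding loses at most a factor of two.

**Intervals.** Halve $[n]$ recursively down to singletons, and call the resulting intervals *dyadic*. A piece is *steady* on an interval $J$ if its profile is constant on $J$. Let $\sigma_i(J)$ be the sum of these constant values over the pieces of hierarchy $i$ that are steady on $J$.

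For $t\in I$, let $J(t)$ be the largest dyadic interval $J\ni t$ such that $\sigma_i(J)\ge\Delta_t$ for at least $M/2$ indices $i$. It exists, because $J=\{t\}$ qualifies by (b).

**Repairs.** We assign a *repair set* $Z_J$ to each dyadic interval. For $J=[n]$, let $Z_J:=\bigcup_iT_i$. Otherwise, let $J^+$ be the parent interval of $J$, and let $Z_J$ be the union of the sets $E_P$ over all pieces, in all hierarchies, that are not steady on $J^+$.

We claim that $Z_{J(t)}$ settles $t$. This is clear if $J(t)=[n]$. Otherwise, fewer than $M/2$ indices have $\sigma_i(J(t)^+)\ge\Delta_t$. So some $T_i$ is good for $t$ and has $\sigma_i(J(t)^+)<\Delta_t$. By (b), the pieces of hierarchy $i$ that are not steady on $J(t)^+$ contribute more than $\Delta_t$ at level $t$. The claim follows from (a).

A profile changes $O(\log n)$ times, and each change lies inside $O(\log n)$ dyadic intervals. Each piece therefore contributes to $O(\log^2n)$ repair sets. By (4),
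$$\sum_J|Z_J|\le MC+M\cdot O(C\log n)\cdot O(\log^2n)=O(C\log^4n).\tag{5}$$

**Selection.** Let $\mathcal J:=\{J(t):t\in I\}$. Say that an index $i$ *serves* $J\in\mathcal J$ if
$$\sigma_i(J)\ge\max\{\Delta_t:t\in I,\ J(t)=J\}.$$
By the definition of $J(t)$ for a level attaining this maximum, at least $M/2$ indices serve $J$. If $i$ serves $J$, then by (a) the set $T_i$ settles every $t$ with $J(t)=J$.

Give each $J\in\mathcal J$ weight $|Z_J|$. By averaging, some index serves at least half of the weight not yet served. Choose such an index repeatedly. By (5), the unserved weight is at most $C$ after $O(\log\log n)$ choices. Return the union of the chosen sets $T_i$ and of the repair sets of the unserved intervals. ∎

*Proof of Theorem 4.1.* If no cut is found, take $A\cup A'$ together with the set from Lemma 4.5, applied with $C=80\alpha B$. This set is valid and has the required size. If a cut is found, update $p$ as in Lemma 3.1 and start again.

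Every cut has bit length polynomial in $n$, so the same holds for all iterates. For a guess of $\rho$ and $B$ that admits no valid set, we abandon the run after more than $m^2/\gamma^2$ updates. ∎

## 5 Solving the augmentation problem

Fix an instance of the augmentation problem. To shorten notation, replace every $V_t$ by $V_t\cup A\cup T$, and redefine $R_t$ and $K_t$ accordingly. The sets $U_t$ and the numbers $\Delta_t$ stay unchanged. Then:

- **(U1)** $U_1\supseteq\dots\supseteq U_n$, and $U_t\cap R_t(\emptyset)=\emptyset$.
- **(U2)** Every $v\notin U_t$ lies in $R_t(Q)$ for some $Q$ with $|Q|\le2$.
- **(U3)** The pair $(V_t,U_t)$ takes at most $k+1$ values.

Let $S'$ maximize $g$ among the sets of size at most $B$. Since $g$ is monotone, we may assume that $S'\subseteq V\setminus\{\rho\}$ and $|S'|=B$. If a construction below produces the empty set, we use $\{\rho\}$ instead.

### 5.1 An oracle in quasi-polynomial time

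**Lemma 5.1.** *There is an $O(\log n/\log\log n)$-oracle that runs in time $n^{O(\log^{1+\varepsilon}n)}$.*

*Proof.* Build a digraph on $V\times[n]$ with root $(\rho,1)$. It has arcs $(v,t)\to(v,t+1)$ of cost 0. For adjacent $u,v$ it has arcs $(u,t)\to(v,t)$, of cost 0 if $v\in V_t$ and cost 1 otherwise.

The nodes $\{(v,t):v\in R_t(S')\}$ are spanned by an arborescence of cost at most $B$: enter each vertex within the first level that reaches it, and carry it forward at no cost. Conversely, given an arborescence of cost at most $B$, let $S$ be the set of vertices entered by its arcs of cost 1. Then $|S|\le B$, and induction along the arborescence shows that $v\in R_t(S)$ for each of its nodes $(v,t)$.

For a node set $X$, define
$$f(X):=\sum_{t:\,w_t>0}\lfloor nw_t/\Delta_t\rfloor\cdot\min\big\{\Delta_t,\ |\{v\in U_t:(v,t)\in X\}|\big\}.$$
This function is monotone, submodular, integral and polynomially bounded. Since $nw_t/\Delta_t\ge1$, the arborescence for $S'$ has value at least $n\,g(S')/2$. Any arborescence has value at most $n\,g(S)$ for its associated set $S$.

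To make the costs positive, replace each cost $c$ by $n^2c+1$ and the budget by $n^2B+n^2-1$. An arborescence has fewer than $n^2$ arcs, so the feasible arborescences are unchanged. Now apply Theorem 2.2. ∎

*Proof of Theorem 1.1.* Combine Observation 2.1, Theorem 4.1 and Lemma 5.1. ∎

### 5.2 Oracles in polynomial time

We begin with a single level.

**Lemma 5.2.** *Let a level $t$, a vertex $u$, a set $U\subseteq V$ and an integer $b\ge1$ be given. For $S\ni u$, let $\kappa(S)$ be the number of vertices of $U$ in the component of $u$ in $G[V_t\cup S]$. In polynomial time we can find $S\ni u$ with $|S|\le4b$ and*
$$\kappa(S)\ge\tfrac12\max\{\kappa(H):u\in H,\ |H|\le b\}.$$

*Proof.* Define a graph $\Gamma$ on $(V\setminus V_t)\cup\{u\}$. Two vertices are adjacent in $\Gamma$ if $G$ has a path between them with all interior vertices in $V_t$. If $S\ni u$ is connected in $\Gamma$, then $\kappa(S)=|U\cap\bigcup_{c\in S}K_t(c)|$. After discarding useless seeds, an optimal set $H$ is connected in $\Gamma$. Also, distinct vertices $c,c'$ of $\Gamma$ are adjacent whenever $K_t(c)$ and $K_t(c')$ meet.

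Order the vertices of $\Gamma$ greedily. At each step, take a vertex $c$ for which $K_t(c)$ covers the most uncovered vertices of $U$, and let its profit $\pi(c)$ be this number. Profits are nonincreasing along the order, and $\pi(S)\le\kappa(S)$ for every connected $S\ni u$.

Let $H'$ consist of the first $|H|$ vertices, in this order, of the closed neighborhood of $H$ in $\Gamma$. Let $c'$ be the last of them. Consider the vertices counted by $\kappa(H)$. Those covered up to and including the step of $c'$ are counted in $\pi(H')$. After that step, each $K_t(c)$ with $c\in H$ has at most $\pi(c')$ uncovered vertices of $U$. Hence
$$\kappa(H)\le\pi(H')+|H|\,\pi(c')\le2\pi(H').$$

So $H\cup H'$ spans a tree of $\Gamma$ that contains $u$, has at most $2b-1$ edges, and has profit at least $\kappa(H)/2$. Apply Theorem 2.3 with unit edge costs to each quota in $\{0,\dots,n\}$. To force $u$ into the tree, add $n+1$ to both its profit and the quota. Return the vertex set of the most profitable resulting tree with at most $4b$ vertices. ∎

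Each oracle below builds a polynomial-size list of *candidates* and returns the one with the largest ratio $g(S)/|S|$. Suppose that some candidates $S_1,\dots,S_q$, with repetition allowed, satisfy
$$\sum_i|S_i|\le\beta B\qquad\text{and}\qquad\sum_i|R_t(S_i)\cap U_t|\ge\tfrac14|R_t(S')\cap U_t|\quad\text{for all }t.\tag{6}$$
Subadditivity of $\min\{1,\cdot\}$ gives $\sum_ig(S_i)\ge g(S')/4$. So the list yields a $4\beta$-oracle.

**Lemma 5.3.** *There is a polynomial-time $O(\min\{r,k\})$-oracle.*

*Proof.* For each vertex $c$, include the vertex set of a shortest $\rho$–$c$ path as a candidate. It has at most $r+1$ vertices and reaches $K_t(c)$ at every level $t$. By (1) and (U1), the candidates with $c\in S'$ satisfy (6) with $\beta=r+1$.

For each distinct pair $(V_t,U_t)$, also include the output of Lemma 5.2 for $(t,\rho,U_t,B+1)$. By (U3), these candidates satisfy (6) with $\beta=8(k+1)$. ∎

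**Lemma 5.4.** *There is a polynomial-time $O(\log^2n/\log\log n)$-oracle.*

*Proof.* Let $D:=\lfloor\log n\rfloor+1$. Every nonempty set of at most four vertices is a candidate. In addition, for every vertex $u$, all levels $s\le e$ and every $b\in[n]$, we build a candidate $S(u,s,e,b)$ as follows.

1. Take $u$ and a smallest set of seeds that reaches $u$ at level $s$.
2. Run Lemma 5.2 on $(t,u,U_e,b)$ for every $t\in[s,e]$.
3. For each $i\in\{0,\dots,D-1\}$, add the output for the earliest $t$ whose $\kappa$-value is at least $2^{i-1}$, if there is one.

To verify (6), take the hierarchy of $S'$ over $\emptyset$, and write $W_t:=R_t(S')$. Let $h:=\lceil\log_DB\rceil$. For $0\le j\le h$, let $\mathcal P_j$ consist of the maximal pieces of the hierarchy with load at most $D^j$. The family $\mathcal P_h$ consists of the whole tree, and for $j<h$ the family $\mathcal P_j$ partitions its edges and refines $\mathcal P_{j+1}$. For $j<h$, every piece of $\mathcal P_j$ has load greater than $D^j/3$, so
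$$|\mathcal P_j|\le3B/D^j.\tag{7}$$
The bound $|\mathcal P_0|\le3B$ also holds when $h=0$.

Call a piece $P$ *spoiled* at level $t$ if $P\cap W_t\not\subseteq U_t$. By (U1), a spoiled piece stays spoiled at later levels, and the whole tree is always spoiled because it contains $\rho$. For a piece spoiled at level $s$, (U2) and Observation 2.4 give a set $Q$ with $|Q|\le2$ such that
$$P\cap W_t\subseteq R_t\big(Q\cup(P\cap S')\big)\qquad\text{for all }t\ge s.\tag{8}$$
We select two types of candidates.

*Type 1.* For each $P\in\mathcal P_0$ that is ever spoiled, select the set in (8) for the first level at which this happens. It has at most four vertices, and it reaches all of $P\cap W_t$ whenever $P$ is spoiled at $t$.

*Type 2.* Let $j<h$ and $P\in\mathcal P_j$, and let $P^+\in\mathcal P_{j+1}$ contain $P$. Consider the levels $t$ at which $P\cap W_t\neq\emptyset$, the piece $P^+$ is spoiled, and $P$ is not. They form an interval. If it is a nonempty interval $[s,e]$, select $S:=S(u,s,e,b)$, where $u$ is the top of $P$ and $b=D^j+1$.

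We have $u\in P^+\cap W_s$. By (8) for $P^+$, step 1 takes at most $D^{j+1}+4$ vertices. Step 3 adds at most $4bD$ vertices. Thus $|S|=O(D^{j+1})$.

Fix $t\in[s,e]$, and choose $i$ with $2^i\le|P\cap W_t|<2^{i+1}$. The set $P\cap W_t$ is connected, contains $u$, and lies in $V_t\cup(P\cap S')$. Since $P$ is not spoiled at $e$, this set also lies in $U_e$. As $|\{u\}\cup(P\cap S')|\le b$, the run of Lemma 5.2 at level $t$ has $\kappa$-value at least $2^{i-1}$.

Step 3 therefore added an output of value at least $2^{i-1}$ from some level in $[s,t]$. At that level, step 1 already connects $u$ to the root. Since $U_e\subseteq U_t$,
$$|R_t(S)\cap U_t|\ge2^{i-1}\ge\tfrac14|P\cap W_t|.$$

Finally, fix a level $t$ and a vertex $v\in W_t\cap U_t$. Let $P_0\subseteq\dots\subseteq P_h$ be the pieces with $P_j\in\mathcal P_j$ and $v\in P_j^\circ$. Either $P_0$ is spoiled at $t$, or there is a $j<h$ such that $P_{j+1}$ is spoiled at $t$ and $P_j$ is not. So $v$ lies in a piece accounted for at level $t$ by a candidate of Type 1 or Type 2. This proves the second condition of (6).

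By (7), the selected candidates have total size $O(B+hDB)$. Since $h=O(\log n/\log\log n)$, the first condition holds with $\beta=O(\log^2n/\log\log n)$. ∎

*Proof of Theorem 1.2.* Apply Observation 2.1 and Theorem 4.1 with the better of the oracles from Lemmas 5.3 and 5.4. ∎

## A Tightness of the guarantee

The logarithmic lower bound is due to Goldberg and Liu [GL13]. We include a short reduction to make explicit that it covers the running time of Theorem 1.1.

Take a set cover instance with $a$ elements and $b$ sets. Create a clique with one vertex per set, each of threshold $ab+1$. Create $b$ copies of each element, each of threshold 2 and adjacent to the sets containing that element. The graph has $n=ab+b$ vertices.

Seeding a set cover activates all copies, and then all set vertices. Conversely, take a feasible seed set and replace each seeded copy by a set containing its element. Suppose that the resulting family misses an element $e$. Then no copy of $e$ and no set containing $e$ was seeded. When the first set containing $e$ activates, all copies of $e$ are still inactive. Its component then has at most $n-b=ab$ vertices, a contradiction.

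The two optima are therefore equal. Set cover is NP-hard to approximate within $c\log(a+b)$ for some constant $c>0$ [RS97]. Hence, for some $c'>0$, a quasi-polynomial-time $(c'\log n)$-approximation for TD would give quasi-polynomial-time algorithms for all of NP.
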